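\documentclass[pra,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Renormalized on-site interaction in a ring-shaped optical lattice: an exact sum rule and error bounds valid at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the phase dynamics of a repulsive Bose-Einstein condensate in a ring-shaped lattice with any number of wells and any filling. Multimode models match Gross-Pitaevskii simulations once their on-site interaction parameter is renormalized, a step usually supported by numerical fits or by an adiabatic ansatz. We derive the renormalized phase equation from the Gross-Pitaevskii equation itself, with explicit error bounds. An exact sum rule, obeyed by every finite-energy solution, ties the phase velocity of a site to its population. Below an explicit excitation energy, the site phases follow the renormalized equation at all times, with an error linear in that energy, and this order is optimal. Consequently the parameter extracted from the self-trapping period and the one computed from the ground-state density coincide, up to a controlled error. We also obtain a period formula with an error bound for large imbalances, and show that the constants stay bounded in the limit of high square barriers.
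\end{abstract}

\maketitle

\section{Introduction}

Weakly linked Bose-Einstein condensates are commonly described by assigning a population and a phase to each well. For two wells this yields the Josephson and self-trapping (ST) regimes \cite{smerzi97}, both of which have been observed \cite{albiez05}. The time scale of the ST motion is set by the on-site interaction energy parameter $U$.

For ring-shaped lattices, Jezek and Cataldo \cite{jc} built a multimode model out of localized Wannier-like functions, and found that it evolves markedly faster than the Gross-Pitaevskii (GP) equation. They removed the mismatch by replacing $U$ with
\begin{equation}
U_R=\frac{2\pi\hbar}{T_{\rm GP}\,\overline{N_0-N_1}},
\label{UR}
\end{equation}
where the ST period $T_{\rm GP}$ and the mean imbalance are read from a simulation. For two, four and eight wells, $U_R$ agreed numerically with an effective parameter $(1-\alpha)U$ computed from ground-state densities along the lines of Ref.~\cite{jcc}. Later simulations confirmed this picture in three-dimensional and rotating traps \cite{nigro}.

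The physical origin of the correction is known. A phase should advance at the rate of the local chemical potential \cite{anderson}, so that the relevant parameter is $\partial\mu/\partial N_k$ \cite{zapata,st03,leblanc}. The derivations assume that each well follows its instantaneous ground state, with no internal mode excited, and they give no error bound. Bogoliubov theory avoids this assumption, but is restricted to small oscillations \cite{burchianti}. The rigorous few-mode reductions of Refs.~\cite{rigorous} hold for finite times and weak nonlinearity, where the renormalization is negligible.

In the present article we will derive the phase equation, which is the only place where $U$ enters the model, for arbitrary repulsion, finite barriers and unlimited times. Our main result is that every GP solution whose energy $\mathcal E$ above the ground state lies below an explicit threshold satisfies
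\begin{equation}
\left|\hbar\frac{d}{dt}(\phi_k-\phi_{k-1})-\tilde U\,(N_{k-1}-N_k)\right|\le \frac{60\,\tilde U\tau\,\mathcal E}{\hbar}
\qquad\text{for all } t .
\label{intro}
\end{equation}
Here $\phi_k$ is a suitably defined phase of site $k$, $\tilde U=\partial\mu/\partial N_k$, and $\tau$ is a time determined by the ground state. The motion may be periodic or chaotic, and internal modes may be excited. We will also obtain a sum rule with no restriction on the energy, and an extension to large imbalances.

Two of our tools are borrowed. One is the splitting of the energy due to Lassoued and Mironescu \cite{lm}. The other is the definition of a phase by projection onto the derivative of the ground state with respect to $\mu$, which is familiar for the global phase of a single condensate \cite{phase} or solitary wave \cite{weinstein}. The usual stability argument behind that construction does not apply here, because a running phase carries the system far from the ground state at an energy cost that vanishes with the tunneling. We overcome this by localizing the projection on each site.

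The plan of the article is the following. Section~\ref{sec:system} describes the system, and Sec.~\ref{sec:response} introduces the localized functions and parameters. The phase equations and the ST period are derived in Sec.~\ref{sec:dyn}. Section~\ref{sec:barrier} deals with high barriers, and Sec.~\ref{sec:alpha} identifies $\tilde U$ with $(1-\alpha)U$. Our conclusions are given in Sec.~\ref{sec:summary}.

\section{Ring-shaped lattice and reference states}\label{sec:system}

We use units with $\hbar=2m=1$ and consider, in dimension $d\le3$,
\begin{equation}
i\partial_t\psi=\left(-\nabla^2+V+g|\psi|^2\right)\psi,\qquad g>0 .
\label{gp}
\end{equation}
The trap $V\ge0$ is locally bounded and diverges at infinity, as does the toroidal trap with Gaussian barriers of Ref.~\cite{jc}. By a solution we mean a finite-energy weak solution that conserves
\begin{equation}
N=\int|\psi|^2,\qquad E[\psi]=\int\left(|\nabla\psi|^2+V|\psi|^2+\frac g2|\psi|^4\right).
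\end{equation}
Integrals extend over all space unless otherwise indicated.

The sites are $N_c$ disjoint, bounded, connected Lipschitz domains $D_k$, with populations $N_k(t)=\int_{D_k}|\psi|^2$. In a ring they may be the sectors between barriers, cut off at a large radius. We call the lattice symmetric if a rotation by $2\pi/N_c$ leaves $V$ invariant and maps $D_k$ onto $D_{k+1}$. Symmetry will be assumed only where stated.

Let $\mu$ be the ground-state chemical potential for $N$ atoms. Given populations $M_k>0$, we define the reference state $u$ as the minimizer of $E[u]-\mu\int u^2$ subject to $\int_{D_k}u^2=M_k$. By the standard arguments for GP minimizers \cite{lsy}, $u$ exists and is positive, bounded and continuously differentiable. It satisfies
\begin{equation}
\left(-\nabla^2+V+g\rho\right)u=\mu({\bf r})\,u,\qquad \rho=u^2,
\label{ref}
\end{equation}
where $\mu({\bf r})$ equals a constant $\mu_k$ in $D_k$ and equals $\mu$ elsewhere. The maximum principle gives $g\rho\le\max\mu({\bf r})$. The most important reference is the ground state itself, for which all $\mu_k=\mu$. The other ones will be used for large imbalances.

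We write
\begin{equation}
\psi=uv,\qquad s=|v|^2-1,\qquad \delta N_k=N_k-M_k=\int_{D_k}\rho s .
\end{equation}
A function $uf$ has finite energy exactly when $f$ belongs to the space $X$ defined by $\int\rho(|f|^2+|\nabla f|^2)<\infty$. Using Eq.~(\ref{ref}), the GP equation becomes
\begin{equation}
\int\rho f\,i\partial_tv=\int\rho\,\nabla f\cdot\nabla v+\int\rho\,[\mu({\bf r})+g\rho s]\,fv
\qquad\text{for all } f\in X .
\label{weak}
\end{equation}
The same substitution splits the energy \cite{lm}:
\begin{equation}
\mathcal E\equiv E[\psi]-E[u]-\int\mu({\bf r})\left(|\psi|^2-\rho\right)
=\int\rho|\nabla v|^2+\frac g2\int\rho^2s^2 .
\label{split}
\end{equation}
We denote the two terms on the right by $\mathcal E_1$ and $\mathcal E_2$. The conservation laws give
\begin{equation}
\mathcal E(t)=\mathcal E_0-\sum_k(\mu_k-\mu)\,\delta N_k(t),\qquad
\mathcal E_0=E[\psi]-E[u]-\mu\Big(N-\int\rho\Big).
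\label{Et}
\end{equation}
Thus $\mathcal E(t)$ is fixed by the initial energy and the instantaneous populations. For the ground-state reference it is simply the conserved excitation energy.

\section{Localized response functions and on-site parameters}\label{sec:response}

\subsection{Localized response functions}

The second variation of the energy with respect to the modulus of $v$ is governed by the form
\begin{equation}
Q(f,h)=\int\rho\left(\nabla f^*\cdot\nabla h+2g\rho f^*h\right),\qquad Q(f)=Q(f,f).
\end{equation}
It equals the matrix element of $-\nabla^2+V+3g\rho-\mu({\bf r})$ between $uf$ and $uh$. This operator has a discrete and strictly positive spectrum, so $Q$ is an equivalent scalar product on $X$. Hence there are unique real functions $p,p_k\in X$ such that
\begin{equation}
Q(p,f)=\int\rho f,\qquad Q(p_k,f)=\int_{D_k}\rho f\qquad\text{for all } f\in X .
\label{pk}
\end{equation}
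Differentiating Eq.~(\ref{ref}) shows that $p_k=\partial\ln u/\partial\mu_k$. Likewise $p=\partial\ln u/\partial\mu$, where all the chemical potentials are shifted together.

Testing Eq.~(\ref{pk}) with negative parts gives $0\le p_k\le p$. The function $p$ is continuous, and we let $h$ be its maximum on the closure of $D_k$. The positive part $f=(p_k-h)_+$ vanishes on $D_k$, so $Q(f)\le Q(p_k,f)=0$. Therefore
\begin{equation}
P_k\equiv\sup p_k\le\sup_{D_k}\frac{\partial\ln u}{\partial\mu}<\infty .
\label{P}
\end{equation}

\subsection{On-site parameters}

We define the on-site interaction parameter $U_k$ by
\begin{equation}
\frac1{U_k}=2\int\rho p_k=2Q(p,p_k)=2\int_{D_k}\rho p=\frac{\partial M_k}{\partial\mu}.
\label{Uk}
\end{equation}
The error bounds also involve
\begin{equation}
C_k=\int_{D_k}\rho p_k=Q(p_k),\qquad \gamma_k=\frac{Q(p)}{C_k},
\end{equation}
which satisfy $2U_kC_k\le1$ and $\gamma_k\ge1$. Next, let $\omega_k$ be the largest number such that
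\begin{equation}
\omega_k^2\,\min_c\int_{D_k}\rho p_k|f-c|^2\le\int\rho|\nabla f|^2\qquad\text{for all } f\in X .
\label{omega}
\end{equation}
It is positive by the Poincar\'e inequality on $D_k$. In the Thomas-Fermi approximation $\rho p_k=1/(2g)$, and $\omega_k$ becomes the lowest hydrodynamic frequency of one well \cite{stringari}, although we shall not use this interpretation. Finally we introduce the time
\begin{equation}
\tau_k=\sqrt{\gamma_k\left(P_k^2+\omega_k^{-2}\right)} .
\label{tau}
\end{equation}
All these quantities follow from linear problems around $u$. For the ground state of a symmetric lattice they do not depend on $k$, and we then write $\tilde U$, $P$, $C$ and $\tau$.

\subsection{Auxiliary relations}

For bounded $f\in X$, we test Eq.~(\ref{pk}) with $p_k|f|^2$ and obtain
\begin{equation}
Q(p_kf)=\int_{D_k}\rho p_k|f|^2+\int\rho p_k^2|\nabla f|^2 .
\label{key}
\end{equation}
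This identity is the central step. Its right-hand side contains the values of $f$ only in $D_k$, so it stays small even if $f$ is of order one in the other wells. We define
\begin{equation}
\|f\|_k^2=\int\rho\left(|\nabla p_k|^2+2g\rho p_k^2\right)|f|^2,\qquad \|1\|_k^2=C_k .
\end{equation}
Since $f\nabla p_k=\nabla(p_kf)-p_k\nabla f$, the triangle inequality yields
\begin{equation}
\|f\|_k\le Q(p_kf)^{1/2}+P_k\Big(\int\rho|\nabla f|^2\Big)^{1/2}.
\label{norm}
\end{equation}
Truncating $|f|$ and passing to the limit extends Eqs.~(\ref{key}) and (\ref{norm}) to all of $X$. In particular $p_kv\in X$ and $\|v\|_k<\infty$.

We may then test Eq.~(\ref{pk}) with $\min(s,R)$ and let $R\to\infty$ by dominated convergence. This expresses the population as
\begin{equation}
\delta N_k=2\,{\rm Re}\int\rho\,v^*\nabla p_k\cdot\nabla v+2g\int\rho^2p_ks .
\label{dN}
\end{equation}

Two further inequalities will be needed:
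\begin{equation}
\int_{D_k}\rho|f|^2\le P_k\,Q(f),\qquad
Q(a)\le\mathcal E_1+4\mathcal E_2\le4\mathcal E\quad\text{for } a=\big||v|-1\big| .
\label{aux}
\end{equation}
The first follows by testing Eq.~(\ref{pk}) with $|f|^2/(p_k+\varepsilon)$, using $\nabla p_k\cdot\nabla[|f|^2/(p_k+\varepsilon)]\le|\nabla f|^2$, and letting $\varepsilon\to0$. The second follows from $|\nabla a|\le|\nabla v|$ and $a\le|s|$.

\section{Dynamical equations for the phases}\label{sec:dyn}

\subsection{Sum rule for the phase velocity}

Let $\vartheta({\bf r},t)$ be the local phase of $\psi$. The combination $-|\psi|^2\partial_t\vartheta={\rm Re}(\psi^*i\partial_t\psi)$ remains meaningful in the presence of vortices. We use it to define the frequency shift of site $k$,
\begin{equation}
\Omega_k=-2U_k\int p_k|\psi|^2\left[\partial_t\vartheta+\mu({\bf r})\right].
\end{equation}
By Eq.~(\ref{Uk}), the weight $2U_kp_k|\psi|^2$ is normalized to unity in the reference state. Taking $f=p_kv^*$ in Eq.~(\ref{weak}) and keeping the real part, we find
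\begin{equation}
\frac{\Omega_k}{2U_k}={\rm Re}\int\rho\,v^*\nabla p_k\cdot\nabla v+\int\rho p_k|\nabla v|^2+g\int\rho^2p_k\,(s+s^2).
\end{equation}
Comparison with Eq.~(\ref{dN}) gives the exact sum rule
\begin{equation}
\Omega_k=U_k\,\delta N_k+2U_k\int p_k\left(\rho|\nabla v|^2+g\rho^2s^2\right),
\end{equation}
and hence
\begin{equation}
0\le\Omega_k-U_k\,\delta N_k\le4U_kP_k\,\mathcal E .
\label{sumrule}
\end{equation}
This holds for every solution, whatever its energy and whatever the barrier height. For a symmetric lattice, with the ground state as reference, it implies
\begin{equation}
\left|\Omega_{k-1}-\Omega_k-\tilde U(N_{k-1}-N_k)\right|\le4\tilde UP\,\mathcal E
\label{sumring}
\end{equation}
throughout the evolution.

\subsection{Equation for the mean phase of a site}

Since $\Omega_k$ is not a total time derivative, periods require an actual phase. Jezek and Cataldo used a weighted average of $\vartheta$ over each well, and we consider this type of definition first.

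Let $q\in X$ be bounded, nonnegative and compactly supported in $D_k$, with $2U_k\int\rho q=1$. Suppose that during some time interval $\psi$ is smooth, with $|\psi|\ge u/2$ and a single-valued phase, on the support of $q$. We put $\Theta_k=2U_k\int\rho q\vartheta$ and define
\begin{equation}
L=\ln\max\left(|v|,\tfrac12\right),\qquad \sigma=\frac s2-L .
\end{equation}
The real part of Eq.~(\ref{weak}) with $f=q/v$, combined with $Q(p_k,L)=\int_{D_k}\rho L$, reads
\begin{equation}
-\frac{\dot\Theta_k+\mu_k+U_k\delta N_k}{2U_k}
=Q(q-p_k,L)-\int_{D_k}\rho\sigma+2g\int\rho^2q\sigma-{\rm Re}\int\rho q\,\frac{\nabla v\cdot\nabla v}{v^2}.
\end{equation}
Elementary calculus gives $0\le\sigma\le\frac43a^2$, $|L|\le|s|$ and $|\nabla L|\le2|\nabla v|$, so that $Q(L)\le4\mathcal E$. Let $P'=\max(P_k,\sup q)$. By Eq.~(\ref{aux}), the last three terms are bounded in modulus by $\frac43P'(\mathcal E_1+4\mathcal E_2)$, $\frac{16}3P'\mathcal E_2$ and $4P'\mathcal E_1$, respectively. The first two of them have opposite signs, and we conclude that
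\begin{equation}
\left|\dot\Theta_k+\mu_k+U_k\delta N_k\right|\le11\,U_kP'\mathcal E+4U_k\sqrt{Q(q-p_k)\,\mathcal E}.
\label{mean}
\end{equation}
No smallness of $\mathcal E$ is required. The last term is the price of using a weight different from $p_k$.

\subsection{Equation for the phase of the site amplitude}

The assumption $|\psi|\ge u/2$ can be monitored in a simulation, but in two or three dimensions it does not follow from a bound on the energy. To dispense with it we define
\begin{equation}
b_k=2U_k\int up_k\,\psi=|b_k|\,e^{i\phi_k},\qquad y_k=\tau_k\sqrt{\mathcal E/C_k}.
\label{bk}
\end{equation}
The only assumption of this subsection is
\begin{equation}
y_k\le1/10 .
\label{small}
\end{equation}

We first show that $b_k$ cannot vanish. Let $c=C_k^{-1}\int_{D_k}\rho p_kv$ and $f=v-c$. Equations (\ref{omega}), (\ref{key}) and (\ref{norm}) give
\begin{equation}
Q(p_kf)\le\left(P_k^2+\omega_k^{-2}\right)\mathcal E,\qquad \|f\|_k\le2\sqrt{C_k}\,y_k .
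\label{f}
\end{equation}
By Eqs.~(\ref{pk}) and (\ref{Uk}) and the Schwarz inequality,
\begin{equation}
|b_k-c|=2U_k|Q(p,p_kf)|\le2U_kC_k\,y_k\le y_k .
\end{equation}
Next we average the pointwise inequality $||c|-1|\le|f|+a$ over $D_k$ with the weight $\rho p_k/C_k$. Since $\int_{D_k}\rho p_ka\le P_kQ(p_k,a)\le2P_k\sqrt{C_k\mathcal E}$, we get
\begin{equation}
\big||c|-1\big|\le\left(\omega_k^{-1}+2P_k\right)\sqrt{\mathcal E/C_k}\le\sqrt5\,y_k .
\end{equation}
With $z=e^{i\phi_k}$ and $|c-z|\le|c-b_k|+||b_k|-1|$, these estimates combine into
\begin{equation}
\big||b_k|-1\big|\le3.24\,y_k,\qquad \|v-z\|_k\le6.24\sqrt{C_k}\,y_k .
\label{close}
\end{equation}
Thus $|b_k|>2/3$, and $\phi_k$ can be followed continuously in time.

Now we take $f=p_k$ in Eq.~(\ref{weak}), which gives $i\dot b_k=\mu_kb_k+A+B$ with
\begin{equation}
A=2U_k\Big(\int\rho\,\nabla p_k\cdot\nabla v+g\int\rho^2p_ksv\Big),\qquad
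B=2U_k\int[\mu({\bf r})-\mu_k]\,up_k\psi .
\end{equation}
Because ${\rm Re}(z^*i\dot b_k)=-|b_k|\dot\phi_k$, we have
\begin{equation}
\dot\phi_k+\mu_k+U_k\delta N_k=\left[U_k\delta N_k-{\rm Re}(z^*A)\right]
+\Big(1-\frac1{|b_k|}\Big){\rm Re}(z^*A)-\frac{{\rm Re}(z^*B)}{|b_k|}.
\label{three}
\end{equation}
In the first term all the linear contributions cancel by Eq.~(\ref{dN}):
\begin{equation}
U_k\delta N_k-{\rm Re}(z^*A)=2U_k\,{\rm Re}\Big[\int\rho\,(v-z)^*\nabla p_k\cdot\nabla v-g\int\rho^2p_ks\,z^*(v-z)\Big].
\end{equation}
By the Schwarz inequality and Eqs.~(\ref{split}) and (\ref{close}), its modulus is at most
\begin{equation}
2U_k\sqrt{\mathcal E}\,\|v-z\|_k\le12.5\,U_k\tau_k\mathcal E .
\end{equation}
Writing $v=z+(v-z)$ in the second integral of $A$, we find in the same way $|A|\le2U_k\sqrt{C_k\mathcal E}\,(1+6.24y_k)$. The second term of Eq.~(\ref{three}) is then bounded by
\begin{equation}
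6.48\,\frac{1+6.24y_k}{1-3.24y_k}\,U_k\tau_k\mathcal E\le15.6\,U_k\tau_k\mathcal E .
\end{equation}
Finally, the integrand of $B$ vanishes in $D_k$, so $|B|\le\epsilon_k\ell_k$, where
\begin{equation}
\epsilon_k=\max|\mu({\bf r})-\mu_k|,\qquad
\ell_k=2U_k\Big(N\int_{\mathbb R^d\setminus D_k}\rho p_k^2\Big)^{1/2}.
\end{equation}
The number $\ell_k$ measures how much of $up_k$ lies outside its own site.

We have thus proved that, whenever Eq.~(\ref{small}) holds,
\begin{equation}
\left|\dot\phi_k+\mu_k+U_k\,\delta N_k\right|\le30\,U_k\tau_k\,\mathcal E+\tfrac32\,\epsilon_k\ell_k .
\label{main}
\end{equation}
For the ground-state reference, $\epsilon_k=0$ and $\mathcal E$ is conserved. In a symmetric lattice, Eq.~(\ref{intro}) therefore holds at all times for every solution with
\begin{equation}
\mathcal E\le\frac{C}{100\,\tau^2}.
\label{threshold}
\end{equation}

Neither the coefficient $U_k$ nor the power of $\mathcal E$ can be improved. For $\epsilon_k=0$ the derivation did not use the value of $N$, so it applies to the ground state $e^{-i\mu't}u_{\mu'}$ with a neighboring chemical potential. For this solution $\mathcal E\simeq Q(p)(\mu'-\mu)^2$, while the left-hand side of Eq.~(\ref{main}) is
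\begin{equation}
\big|U_k[M_k(\mu')-M_k(\mu)]-(\mu'-\mu)\big| .
\end{equation}
This is exactly of order $\mathcal E$ whenever $M_k''(\mu)\ne0$. With any other coefficient in place of $U_k$ it would be of order $\sqrt{\mathcal E}$.

One may also compare $b_k$ with the conventional amplitude $M_k^{-1}\int_{D_k}u\psi$. The latter differs from $c$ by $Q(p_k,v-c)/M_k$, and Eq.~(\ref{f}) gives $|Q(p_k,v-c)|\le[\sqrt{C_k}+\tau_k\sqrt{Q(1)}]\sqrt{\mathcal E}$. For small $\mathcal E$ the two amplitudes therefore stay close at all times and perform the same number of turns.

\subsection{Characteristic times}

Consider any time interval, and let a bar denote the average over it. We define $2\pi/T_{\rm GP}$ as the average of $\dot\phi_1-\dot\phi_0$. For a periodic ST evolution observed over whole cycles $T_{\rm GP}$ is the period, but periodicity is not required.

For a symmetric lattice under the condition (\ref{threshold}), the average of Eq.~(\ref{intro}) reads
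\begin{equation}
\left|\frac{2\pi}{T_{\rm GP}}-\tilde U\;\overline{N_0-N_1}\right|\le60\,\tilde U\tau\mathcal E .
\label{period}
\end{equation}
In terms of the fitted parameter (\ref{UR}), this is
\begin{equation}
\left|\frac{U_R}{\tilde U}-1\right|\le\frac{60\,\tau\,\mathcal E}{\left|\overline{N_0-N_1}\right|}.
\label{URbound}
\end{equation}
For orbits whose energy is comparable to $\tilde U(\overline{N_0-N_1})^2$, the relative error is linear in the imbalance. Equation (\ref{period}) also links the two usual signatures of self-trapping. A long-time mean imbalance larger than $60\tau\mathcal E$ forces the phase difference to run. Conversely, a mean phase velocity larger than $60\tilde U\tau\mathcal E$ forces a nonzero mean imbalance.

For large imbalances, or unequal wells, we choose instead the reference state with $M_k=\overline{N_k}$. Then $\overline{\delta N_k}=0$, and $\overline{\mathcal E}=\mathcal E_0$ by Eq.~(\ref{Et}). If Eq.~(\ref{small}) holds for $k=0,1$ during the interval, the average of Eq.~(\ref{main}) gives
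\begin{equation}
\left|\frac{2\pi}{T_{\rm GP}}-(\mu_0-\mu_1)\right|\le\sum_{k=0,1}\left(30\,U_k\tau_k\,\mathcal E_0+\tfrac32\,\epsilon_k\ell_k\right).
\label{nonlinear}
\end{equation}
The energy needed to create the mean imbalance is not counted in $\mathcal E_0$, so the imbalance need not be small. Moreover, by Eq.~(\ref{Et}) the hypothesis can be checked from the populations and the initial energy alone. Equation (\ref{nonlinear}) thus supplies an error bound for the running-phase frequency of the adiabatic model of Ref.~\cite{st03}, over intervals of any length.

\section{High-barrier regime}\label{sec:barrier}

\subsection{Uniformity of the parameters}

The above bounds would be of little use if $\tau_k$ grew like the tunneling time. We now show that it stays bounded for the square barriers
\begin{equation}
V=V_0\ \text{ in the } D_k,\qquad V=V_0+V_b\ \text{ elsewhere},
\label{square}
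\end{equation}
where $V_0$ is a fixed trap and the $D_k$ have disjoint closures. We let $V_b\to\infty$ at fixed $g$ and $N$, along any sequence for which the $M_k$ tend to positive limits. The letter $K$ will stand for positive constants independent of $V_b$.

Any sequence $\eta$ with bounded $\int[|\nabla\eta|^2+(1+V)|\eta|^2]$ has, by Rellich's theorem, a subsequence converging in $L^2$ and $L^4$. The limit vanishes outside the wells and obeys hard-wall conditions on their boundaries. Trial states supported in the wells show that $\mu$ and $E[u]$ are bounded. Together with lower semicontinuity, they also show that $u$ tends in each well to the hard-wall ground state $u_\infty$. Testing Eq.~(\ref{ref}) inside $D_k$, we see that $\mu_k$ tends to the corresponding chemical potential $\mu_\infty(M_k)$.

We next need pointwise bounds on $u$. Inside $D_k$ the ratio $\nabla^2u/u$ is uniformly bounded. Harnack's inequality \cite{gt}, applied along a chain of interior balls, then gives an exponent $\nu>0$ such that
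\begin{equation}
u({\bf r})\ge K^{-1}{\rm dist}({\bf r},\partial D_k)^{\nu}\qquad\text{in } D_k .
\label{harnack}
\end{equation}
On balls of radius $O(V_b^{-1/2})$ the Harnack constant is uniform even across the wall. Hence $u\ge2u_*$ throughout $D_k$, with $u_*=K^{-1}V_b^{-\nu/2}$. On the other hand, let $\mathcal B$ be a fixed bounded neighborhood of the closure of $D_k$, at positive distance from the other wells. Near $\partial\mathcal B$ we have $\nabla^2u\ge V_bu/2$, so the maximum principle gives $u\le Ke^{-\sqrt{V_b}/K}<u_*$ there.

Define $Z=\min[1,(u/u_*-1)_+]$ in $\mathcal B$, and $Z=0$ outside. This cutoff is Lipschitz, equals one on $D_k$, and satisfies $\nabla Z\cdot\nabla u\ge0$. For $\eta=uf$, an integration by parts gives
\begin{equation}
\int Z\rho|\nabla f|^2=\int Z\left\{|\nabla\eta|^2+[V+g\rho-\mu({\bf r})]|\eta|^2\right\}+\int\frac{|\eta|^2}{u}\,\nabla Z\cdot\nabla u .
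\end{equation}
Every contribution from outside $D_k$ is nonnegative, so that
\begin{equation}
\int_{D_k}|\nabla\eta|^2\le\int\rho|\nabla f|^2+K\int_{D_k}|\eta|^2 .
\label{local}
\end{equation}

From this we deduce the uniform Poincar\'e inequality
\begin{equation}
\min_c\int_{D_k}\rho|f-c|^2\le K\int\rho|\nabla f|^2 .
\label{poincare}
\end{equation}
If it failed, there would be a sequence with $\int_{D_k}\rho f=0$, $\int_{D_k}\rho|f|^2=1$ and $\int\rho|\nabla f|^2\to0$. By Eq.~(\ref{local}), a subsequence of $uf$ would converge in $L^2(D_k)$. By Eq.~(\ref{harnack}), $f$ would tend to a constant on compact subsets of $D_k$. The limit would be a normalized multiple of $u_\infty$ orthogonal to $u_\infty$, which is impossible.

The minimizing constant in Eq.~(\ref{poincare}) obeys $|c|^2\int_{D_k}\rho^2\le2\int_{D_k}\rho^2(|f|^2+|f-c|^2)\le KQ(f)$. Hence $\int_{D_k}|\eta|^2\le KQ(f)$ for every $k$. Since $V-\mu\ge V/2$ outside the wells, the operator expression of $Q$ now yields
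\begin{equation}
\int\left[|\nabla\eta|^2+(1+V)|\eta|^2\right]\le KQ(f).
\label{coercive}
\end{equation}

To bound $P_k$ we use Stampacchia's truncation method \cite{stampacchia}. Choose $r\in(2,4)$ so close to $2$ that $\lambda=4(r-2)/(4-r)<1/\nu$. Then $\int_{D_k}u^{-\lambda}\le K$ by Eq.~(\ref{harnack}). The H\"older and Sobolev inequalities, together with Eq.~(\ref{coercive}), give
\begin{equation}
\int_{D_k}\rho|f|^r\le\Big(\int_{D_k}u^{-\lambda}\Big)^{1-r/4}\Big(\int|\eta|^4\Big)^{r/4}\le KQ(f)^{r/2}.
\end{equation}
Take $f=(p_k-h)_+$ with $h\ge0$, and put $F(h)=\int_{D_k}\rho f$. Then $Q(f)\le Q(p_k,f)=F$, while $-F'$ is the integral of $\rho$ over the part of $D_k$ where $p_k>h$. H\"older's inequality gives $F\le KF^{1/2}|F'|^{1-1/r}$, that is,
\begin{equation}
F\le K|F'|^{\beta},\qquad \beta=2-2/r>1 .
\end{equation}
Thus $F(0)\le KM_k^\beta$, and $F^{1-1/\beta}$ decreases at a rate bounded from below until it vanishes. This happens at some $h\le K$, where $Q(f)=0$. Therefore $P_k\le K$, and Eq.~(\ref{poincare}) gives $\omega_k^{-2}\le K$.

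Finally, Eqs.~(\ref{pk}) and (\ref{coercive}) show that $up$ and $up_k$ are bounded in the sense required for compactness. Their limits solve the hard-wall versions of Eq.~(\ref{pk}), which have unique solutions. These are $\partial u_\infty/\partial\mu$ and its restriction to $D_k$, respectively. In particular $\gamma_k$ is bounded, and it tends to $N_c$ for the symmetric ground state. Altogether,
\begin{equation}
\tau_k\le K,\qquad U_k\to\mu_\infty'(M_k),\qquad 2U_kC_k\to1,\qquad \ell_k\to0 .
\label{uniform}
\end{equation}
So the threshold (\ref{threshold}) stays bounded away from zero, and the constant in Eq.~(\ref{intro}) stays bounded, as the tunneling is switched off.

\subsection{Self-trapped evolutions}

We now exhibit ST evolutions to which the period formulas apply. Take a symmetric lattice of the form (\ref{square}), and the initial state $\psi=\sum_k\sqrt{N_k}\,e^{i\theta_k}w_k$ with normalized hard-wall orbitals $w_k$. Its energy $E$ does not depend on $V_b$, so at most $E/V_b$ atoms lie outside the wells at any time. Let $\zeta$ be a smooth cutoff equal to one on $D_k$ and to zero on the other wells. The continuity equation gives
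\begin{equation}
\left|\frac d{dt}\int\zeta|\psi|^2\right|\le2\max|\nabla\zeta|\;E\,V_b^{-1/2}.
\end{equation}
The populations are therefore frozen, in the limit, over times $t\ll V_b^{1/2}$.

Suppose first that each $w_k$ is the ground-state orbital for $N/N_c$ atoms, as in the multimode ansatz. Then $\mathcal E\to\frac12U\sum_k(N_k-N/N_c)^2$, where $U=g\int w_k^4$ is the bare parameter. We fix a pattern of deviations $N_k-N/N_c$ with $N_0\ne N_1$ and scale it down. Once it is small enough, Eq.~(\ref{threshold}) holds for all large $V_b$, and Eq.~(\ref{URbound}) gives
\begin{equation}
\limsup_{V_b\to\infty}\left|\frac{U_R}{\tilde U}-1\right|\le K\,\frac{|N_0-N_1|}{N}.
\label{limit}
\end{equation}

Suppose instead that $w_k$ is the ground-state orbital for $N_k$ atoms, with arbitrary $N_k>0$. For the reference with $M_k=\overline{N_k}$ we then have $\mathcal E(t)\to0$ uniformly over the same times. Equations (\ref{nonlinear}) and (\ref{uniform}) yield $2\pi/T_{\rm GP}\to\mu_\infty(N_0)-\mu_\infty(N_1)$.

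\section{Relation to the effective parameter obtained from the ground-state density}\label{sec:alpha}

It remains to compare $\tilde U$ with the effective parameter of Ref.~\cite{jc}. Let $\rho_N=\rho/N$ be the normalized ground-state density. The coefficient $\alpha$ was obtained there from the slope of $\int\rho_N\rho_{N+\Delta N}/\int\rho_N^2$ as a function of $\Delta N/N$. Taking this slope at $\Delta N=0$,
\begin{equation}
\alpha=-N\,\frac{\int\rho_N\,\partial_N\rho_N}{\int\rho_N^2}.
\end{equation}
For nonoverlapping orbitals the bare parameter is $U=gN_c\int\rho_N^2$.

Equation (\ref{pk}) with $f=1$ reads $N=2g\int\rho^2p=g\int\rho\,\partial_\mu\rho$. Multiplying by $d\mu/dN$ and inserting $\rho=N\rho_N$, we obtain
\begin{equation}
N_c\frac{d\mu}{dN}=(1-\alpha)\,U .
\label{alpha}
\end{equation}
On the other hand, $N_c/\tilde U=2\sum_k\int_{D_k}\rho p$, whereas $dN/d\mu=2\int\rho p$. These differ only by the contribution from outside the sites. That contribution vanishes as the cutoff radius of the sectors grows, and also in the limit of Sec.~\ref{sec:barrier}. In either case $\tilde U$ becomes $(1-\alpha)U$, so Eq.~(\ref{URbound}) bounds the difference between the two parameters compared numerically in Ref.~\cite{jc}.

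The sign of the correction reflects the well-known concavity of the ground-state energy in the coupling. In our notation,
\begin{equation}
N^2=Q(p,1)^2<Q(p)\,Q(1)=\frac{dN}{d\mu}\,g\int\rho^2 ,
\end{equation}
where the inequality is strict because $\rho$ is not constant. Hence $0<\alpha<1$, also for hard walls. By Eq.~(\ref{limit}), for high barriers and small imbalances the ratio of the GP period to the bare multimode estimate $2\pi/(U\,\overline{N_0-N_1})$ tends to $1/(1-\alpha)>1$.

\section{Summary and final remarks}\label{sec:summary}

We have derived the renormalized phase equation of the multimode model from the GP equation, without a mode truncation or an adiabatic ansatz. The sum rule (\ref{sumrule}) holds at any energy. Below the threshold (\ref{threshold}), the site phases obey Eq.~(\ref{intro}) at all times, with a unique coefficient and an error of optimal order. It follows that the parameter fitted to an ST period equals the ground-state quantity $\tilde U$ within the error (\ref{URbound}). For large imbalances the corresponding statement is Eq.~(\ref{nonlinear}). Since these bounds do not rely on a particular trap, they also justify, as far as the ST period is concerned, the expectation of Ref.~\cite{jc} that the same reduction of $U$ applies to other double wells.

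The results have definite limits. They do not concern the equation for the populations, so they imply neither that self-trapping lasts forever nor that a GP trajectory stays close to one fixed multimode trajectory. The bounds hold for any barrier shape, but their uniformity in the barrier height was proved only for the family (\ref{square}). Finally, we have performed no simulations. The sum rule applies to the evolutions of Ref.~\cite{jc}, but we have not evaluated $P$ and $\tau$ for that trap, and we do not claim that those particular runs satisfy the conservative threshold (\ref{threshold}).

\end{document}
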